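\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathbf{Ad}}
\newcommand{\ad}{\mathbf{ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Anomalous relaxation of fractional Brownian motions on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a fractional Brownian motion with Hurst parameter $H>\frac12$ on a compact Lie group approaches the Haar measure. On a torus, the logarithm of the total variation distance is of order $-t^{2H}$. We prove that on every non-commutative group it is of exact order $-t^{\gamma}$, where $\gamma=\frac{2H(3-2H)}{2H+1}<1$. We also compute the constant in front of $t^\gamma$, for the mean of the adjoint character of any simple group and for the total variation distance on $\mathbf{SU}(m)$ and $\mathbf{SO}(3)$.
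\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian motion on a compact connected Lie group $\G$ approaches the Haar measure exponentially fast, at a rate given by the first eigenvalue of the Laplacian. Baudoin and Coutin \cite{BC1} defined the fractional Brownian motion on a Lie group by the equation
\begin{equation}\label{sde}
dX_t=X_t\sum_{i=1}^d V_i\,dB^i_t,\qquad X_0=1_{\G},
\end{equation}
where $B$ is a Euclidean fractional Brownian motion with parameter $H$. They proved that $X$ is self-similar at small scales, and that it can be self-similar at all scales only on nilpotent groups. When $\G$ is compact, $(V_i)$ is an orthonormal basis for a bi-invariant metric and $H>\frac12$, they proved that $X_t$ has a density $p_t$. We study the behaviour of this density for large $t$, where neither a scaling property nor a generator is available.

Much is known about equations like \eqref{sde} on bounded time intervals, including expansions of expectations \cite{BC2}, smoothness of densities \cite{BH} and sharp local estimates \cite{GOT}. On Carnot groups such results extend to all times by scaling \cite{BFO}. The study of large times began with Hairer \cite{Hai}, who obtained polynomial rates of convergence for equations with a confining drift and additive noise. Polynomial rates for multiplicative noise are due to Fontbona and Panloup \cite{FP} and to Deya, Panloup and Tindel \cite{DPT}. For additive noise and under contraction assumptions on the drift, Panloup and Richard \cite{PR} and Li and Sieber \cite{LS} proved faster rates. These rates are upper bounds. To our knowledge, the rate for \eqref{sde} was not known on any non-commutative compact group. The same holds for the decay of the Fourier coefficients $\E\,\pi(X_t)$, which are values of the characteristic function of the signature of $B$ in the sense of \cite{CL}.

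Our main result (Theorem \ref{main}) is that, for every non-commutative $\G$, every $H\in(\frac12,1)$ and all large $t$,
\begin{equation}\label{intro}
e^{-c_1t^\gamma}\le \|p_t-1\|_{L^1}\le\|p_t-1\|_{L^\infty}\le e^{-c_2t^\gamma},
\qquad \gamma=\frac{2H(3-2H)}{2H+1},
\end{equation}
with $c_1,c_2>0$. Note that $\gamma<1<2H$. Long memory accelerates convergence on a torus, and slows it down on every other compact group.

The exponent can be guessed as follows. The noise imitates a drift of size $K$ on $[0,t]$ with a probability whose logarithm is of order $-K^2t^{2-2H}$. The resulting fast rotation stabilizes its own axis: only the modes of the noise with frequency of order $K$ move the axis, and they do so at rate $K^{1-2H}$. The minimum over $K$ of $K^2t^{2-2H}+tK^{1-2H}$ is of order $t^\gamma$. The difficulty lies in the lower bound. Indeed $\E\,\pi(X_t)$ is the very small mean of a quantity of size one and of no fixed sign, so a favourable event alone proves nothing. We shall show that the contribution of this event is not cancelled.

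Several ideas come from elsewhere. The stabilization of the axis by a static random field goes back to Kubo and Toyabe \cite{KT}, and the formula for the relaxation rate to the theory of Redfield \cite{Red}. Our local analysis combines a weak coupling limit in the spirit of Davies \cite{Dav} with Kato's adiabatic argument \cite{Kato}. The competition between the two costs is of the kind studied by Donsker and Varadhan \cite{DV}. Finite range decompositions of Gaussian fields are a standard tool, see \cite{BGM}.

\medskip

Section 2 contains an integration by parts formula and a representation of $\E\,\pi(X_t)$ by products of transfer operators.

In Section 3 we deduce an upper bound for $\E\,\pi(X_t)$ which is uniform in the representation $\pi$.

Section 4 is the core of the paper. We find the exact logarithmic asymptotics of $\E\tr\pi(X_t)$ under an algebraic non-degeneracy condition on $\pi$.

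In Section 5 we show that the adjoint representation of a simple group always satisfies this condition. We deduce \eqref{intro}, and we compute the limit of $t^{-\gamma}\log\|p_t-1\|$ on $\mathbf{SU}(m)$ and $\mathbf{SO}(3)$.

\section{Fractional Brownian motion on a compact Lie group}

Let $\G$ be a compact connected Lie group, which we realize as a group of orthogonal matrices. Its Lie algebra $\g$ is endowed with an $\Ad$-invariant scalar product and an orthonormal basis $V_1,\dots,V_d$. The associated bi-invariant distance is denoted by $\dist$, and the Haar measure has mass one. Throughout, $\frac12<H<1$ and
\[
\theta=2H-1,\qquad \gamma=1-\frac{\theta^2}{2+\theta}=\frac{2H(3-2H)}{2H+1},\qquad c(u)=H\theta|u|^{\theta-1}.
\]
The letter $C$ denotes constants which do not depend on $t$.

Let $x$ be a path in $\g$ which is locally H\"older of order greater than $\frac12$. We write $X_{u,s}(x)$ for the value at time $s$ of the solution of the Young equation $dX=X\,dx$ which equals $1_\G$ at time $u$. It is continuous in $x$ for the H\"older norms \cite{FV}. The fractional Brownian motion on $\G$ is $X_t=X_{0,t}(B)$, where $B=\sum B^iV_i$ and the $B^i$ are independent fractional Brownian motions. The formal derivative of $B^i$ has covariance $c(s-u)$.

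For $C^1$ paths $x,h$, variation of constants gives
\begin{equation}\label{variation}
\frac{d}{dz}\Big|_{z=0}X_{0,s}(x+zh)=X_{0,s}(x)\int_0^s\Ad_{X_{u,s}(x)^{-1}}h'_u\,du ,
\end{equation}
and therefore
\begin{equation}\label{lipschitz}
\dist\big(X_{u,s}(x+h),X_{u,s}(x)\big)\le\int_u^s|h'|.
\end{equation}

By a \emph{representation} we mean a non-trivial irreducible orthogonal or unitary representation $\pi$ of $\G$ on a space $E_\pi$. A unitary representation is regarded as an orthogonal one on the underlying real space. The derived representation of $\g$ is also denoted by $\pi$. We define $|\pi|>0$ by $\sum_i\pi(V_i)^2=-|\pi|^2\,\mathrm{Id}$, so that $\|\pi(Z)\|\le|\pi||Z|$ for $Z\in\g$. The numbers $|\pi|^2$ are the non-zero eigenvalues of the Laplacian of $\G$, hence they are bounded away from zero.

\begin{example}
If $\G$ is a torus, then $X_t=\exp B_t$ and $\E\,\pi(X_t)=e^{-|\pi|^2t^{2H}/2}\,\mathrm{Id}$.
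\end{example}

We shall use Gaussian concentration in the following form (see \cite[Chapter 5]{BLM}). If $\Xi$ is the almost surely finite supremum of a separable centered Gaussian family whose variances are at most $v$, then
\begin{equation}\label{concentration}
\E\, e^{x(\Xi-\E\Xi)}\le e^{x^2v/2},\qquad \Prob(\Xi\ge\E\Xi+x)\le e^{-x^2/(2v)},\qquad x\ge0 .
\end{equation}

\subsection{Integration by parts}

Let $\psi\ge0$ be smooth, even and supported in $(-\frac12,\frac12)$. Put $\psi_{a,b}(s)=a^{H-2}\psi(\frac{s-b}{a})$. By homogeneity we can normalize $\psi$ so that
\[
\int_0^\infty\!\!\int_\R\psi_{a,b}(s)\psi_{a,b}(u)\,db\,da=c(s-u).
\]
Let $W$ be a $\g$-valued white noise on $(0,\infty)\times\R$. For a Borel subset $D$ of this half-plane, set
\[
B^D_s=\int_D\Big(\int_0^s\psi_{a,b}\Big)W(da\,db),\qquad
c_D(s,u)=\int_D\psi_{a,b}(s)\psi_{a,b}(u)\,da\,db .
\]
The whole half-plane gives $B$, disjoint sets give independent processes, and $0\le c_D(s,u)\le c(s-u)$. If $a$ is bounded away from zero on $D$, then $B^D$ is smooth and each coordinate of its derivative has covariance $c_D$.

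For $D=\{a\le r\}$ we have $c_D(s,u)=c_r(s-u)$, where $c_r$ and its Fourier transform $S_r$ are
\begin{equation}\label{cr}
c_r(u)=\int_0^ra^{\theta-2}(\psi*\psi)(u/a)\,da,\qquad S_r(\omega)=\int_0^ra^{\theta-1}\hat\psi(a\omega)^2da .
\end{equation}
Thus $c_r$ is supported in $[-r,r]$, and $\int_0^\infty c_r=\sigma_0r^\theta$ for a constant $\sigma_0>0$. As $r\to\infty$, the continuous functions $S_r$ increase to the Fourier transform of $c$, namely
\[
S(\omega)=\sigma_H|\omega|^{-\theta},\qquad \sigma_H=\Gamma(2H+1)\sin(\pi H),\qquad S(0)=+\infty .
\]
By Dini's theorem the convergence is locally uniform away from $0$.

\begin{proposition}\label{ibp}
Let $x$ be a deterministic $C^1$ path, $\eps>0$, $X_{u,s}=X_{u,s}(x+\eps B^D)$ and $U_s=\E\,\pi(X_{0,s})$. Then, for almost every $s$,
\begin{equation}\label{master}
U'_s=U_s\pi(x'_s)+\eps^2\sum_i\int_0^sc_D(s,u)\,
\E\big[\pi(X_{0,s})\,\pi(\Ad_{X_{u,s}^{-1}}V_i)\big]\pi(V_i)\,du .
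\end{equation}
Moreover, for every deterministic path $x$ which is H\"older of order greater than $\frac12$,
\begin{equation}\label{perturbation}
\E\dist\big(X_{u,s}(x+\eps B^D),X_{u,s}(x)\big)^2\le C\eps^2\iint_{[u,s]^2}c_D\le C\eps^2|s-u|^{2H},
\end{equation}
where $C$ depends only on $\G$ and its metric.
\end{proposition}

\begin{proof}
If $B^D$ is smooth, take expectations in the differential equation for $\pi(X_{0,s})$. Gaussian integration by parts and \eqref{variation} give \eqref{master}. In general, the increments of $B^{D\cap\{a\le r\}}$ have variance at most $C\min(|s-u|^{2H},r^\theta|s-u|)$. Hence $B^{D\cap\{a>r\}}\to B^D$ in probability as $r\to0$, in every H\"older norm of order less than $H$. The integrated form of \eqref{master} passes to the limit by dominated convergence.

This proof also applies to $\pi(g)=g$. Let $x$ be $C^1$ and put $X^0=X_{u,s}(x)$. Since $x'$ is skew-symmetric, Duhamel's formula gives $\|\E X_{u,s}-X^0\|\le C\eps^2\iint_{[u,s]^2}c_D$. For orthogonal matrices,
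\[
\E\|X_{u,s}-X^0\|_{HS}^2=2\tr\big((X^0)^*(X^0-\E X_{u,s})\big).
\]
The Hilbert--Schmidt distance is equivalent to $\dist$ on $\G$, so \eqref{perturbation} follows. It extends to H\"older paths by approximation.
\end{proof}

\subsection{Transfer operators}\label{transfer}

Fix $\eps>0$, $0<r<\ell$ and an integer $n$. The intervals $I_k=[(k-1)\ell,k\ell]$, $1\le k\le n$, are called blocks. We write
\[
\eps B_s=\int_0^s\eta_u\,du+\eps B_s^{\{a\le r\}},\qquad \eta=\eps\,(B^{\{a>r\}})' ,
\]
and we call $\eta$ the \emph{field}. It is independent of $B^{\{a\le r\}}$. We denote by $\E^\eta$ the expectation with respect to $B^{\{a\le r\}}$ when the field is frozen equal to a given function $\eta$.

Let $W_k$ be the restriction of $W$ to $D_k=\{a\le r,\ |b-k\ell|<r/2\}$. After translation, the $W_k$ are independent with a common law $\nu$. The increment $g_k=X_{(k-1)\ell,k\ell}(\eps B)$ depends only on $\eta|_{I_k}$, on $W_{k-1}$ and $W_k$, and on the restriction of $W$ to the part of $\{a\le r\}$ between $D_{k-1}$ and $D_k$. On $\mathcal E=L^2(\nu;E_\pi)$ we define
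\[
T_kF(w)=\int\E^\eta\big[\pi(g_k)\mid W_{k-1}=w,\ W_k=w'\big]F(w')\,\nu(dw') .
\]
We identify $E_\pi$ with the constant functions in $\mathcal E$, and we extend operators on $E_\pi$ by zero on $E_\pi^\perp$.

\begin{proposition}
The operator $T_k$ is a contraction which depends only on $\eta|_{I_k}$. For $v,v'\in E_\pi$,
\begin{equation}\label{product}
\big\langle\E^\eta[\pi(X_{0,n\ell}(\eps B))]v,v'\big\rangle=\langle T_1\cdots T_nv,v'\rangle .
\end{equation}
Moreover, with $C$ independent of $\pi$, $\eta$, $\eps$, $r$ and $\ell$,
\begin{equation}\label{boundary}
\|T_k-\E^\eta\pi(g_k)\|\le C|\pi|\eps r^H .
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $T_k$ takes its values in the contractions of $E_\pi$. Given $\eta$ and all the $W_k$, the $g_k$ are independent, which proves \eqref{product}. Let $\tilde g_k$ be the increment obtained after removing $\eps B^{D_{k-1}\cup D_k}$ from the driving path. It is independent of $(W_{k-1},W_k)$. As $c_{D_k}$ is supported in $[k\ell-r,k\ell+r]^2$, we have $\iint c_{D_k}\le(2r)^{2H}$. Applying \eqref{perturbation} conditionally on the remaining noise, we get
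\[
\E^\eta\|\pi(g_k)-\pi(\tilde g_k)\|^2\le C|\pi|^2\eps^2r^{2H}.
\]
So both $T_k$ and $\E^\eta\pi(g_k)$ are within $C|\pi|\eps r^H$ of $\E^\eta\pi(\tilde g_k)$.
\end{proof}

\section{Convergence to the Haar measure}

\begin{theorem}\label{uniform}
There are $c_0,t_0>0$ such that, for every $t\ge t_0$ and every representation $\pi$,
\[
\|\E\,\pi(X_t)\|\le\exp\big(-c_0|\pi|^{1/H}t^\gamma\big).
\]
\end{theorem}

\begin{proof}
In this proof all constants and limits are uniform in $\pi$. We use Section \ref{transfer} with
\[
\eps=1,\qquad r=t^{-\theta/(2+\theta)}|\pi|^{-1/H},\qquad n=\lfloor\sigma_0|\pi|^{1/H}t^\gamma\rfloor,\qquad \ell=t/n .
\]
As $t\to\infty$ we have $|\pi|r^H\to0$, $\sigma_0|\pi|^2r^\theta\ell\to1$ and $r/\ell\to0$.

Consider a block, which we translate to $[0,\ell]$, and apply \eqref{master} with $D=\{a\le r\}$. Replacing $\Ad_{X_{u,s}^{-1}}V_i$ by $V_i$, we obtain
\[
U'_s=U_s\pi(\eta_s)-|\pi|^2\Big(\int_0^sc_r\Big)U_s+R_s .
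\]
By \eqref{lipschitz} and \eqref{perturbation},
\[
\|R_s\|\le C|\pi|^2r^\theta\Big(r^H+\int_{(s-r)\vee0}^s|\eta|\Big).
\]
Duhamel's formula and \eqref{boundary} now give
\[
\|T_k\|\le e^{-1}+o(1)+\frac{Cr}{\ell}\int_{I_k}|\eta| .
\]
Hence there is $\delta>0$ such that, for large $t$, $\|T_k\|\le\frac12$ whenever $\int_{I_k}|\eta|^2\le2\delta^2\ell/r^2$. If this condition fails on at least half of the blocks, then $\|\eta\|_{L^2[0,t]}\ge\delta\sqrt t/r$. So, by \eqref{product},
\[
\|\E\,\pi(X_t)\|\le2^{-n/2}+\Prob\big(\|\eta\|_{L^2[0,t]}\ge\delta\sqrt t/r\big).
\]
We have $\E\|\eta\|^2_{L^2[0,t]}=Ctr^{\theta-1}=o(t/r^2)$. The covariance operator of $\eta$ on $L^2[0,t]$ has norm at most $\int_{-t}^tc=2Ht^\theta$. By \eqref{concentration}, the last probability is at most $\exp(-t^{1-\theta}/(Cr^2))$. Since $t^{1-\theta}r^{-2}=|\pi|^{2/H}t^\gamma$, the result follows.
\end{proof}

By the Peter--Weyl theorem, $\|p_t-1\|_{L^\infty}\le\sum_\pi(\dim\pi)^2\|\E\,\pi(X_t)\|$, the sum running over the classes of unitary representations. The sum of $(\dim\pi)^2$ over $|\pi|\le R$ grows polynomially in $R$. By Theorem \ref{uniform}, the terms with $|\pi|>R$ thus contribute at most $\exp(-\frac12c_0R^{1/H}t^\gamma)$ for large $t$. Only finitely many terms remain and $R$ is arbitrary, so
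\begin{equation}\label{reduction}
\limsup_{t\to\infty}t^{-\gamma}\log\|p_t-1\|_{L^\infty}\le\sup_\pi\ \limsup_{t\to\infty}t^{-\gamma}\log\|\E\,\pi(X_t)\| .
\end{equation}

\section{Relaxation of the Fourier coefficients}

In this section $\pi$ is fixed, and constants may depend on it.

For $y\in\g$, let $(Z_j)$ be an orthonormal basis of eigenvectors of $|\ad_y|=(-\ad_y^2)^{1/2}$, with eigenvalues $\omega_j\ge0$. With the convention $\infty\cdot0=0$, define
\begin{equation}\label{q}
q(y,v)=\frac12\sum_jS(\omega_j)|\pi(Z_j)v|^2,\qquad
\kappa_\pi=\inf_{|y|=|v|=1}q(y,v).
\end{equation}
Let $q_r$ be defined in the same way with $S_r$. The functions $q_r$ are continuous and increase to $q$. Therefore the infimum in \eqref{q} is attained, and
\begin{equation}\label{lsc}
\liminf q_r(y_r,v_r)\ge q(y,v)\quad\text{if } r\to\infty\text{ and }(y_r,v_r)\to(y,v).
\end{equation}
The form $q(y,\cdot)$ is finite exactly on
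\[
F_y=\{v\in E_\pi:\ \pi(Z)v=0\text{ for all }Z\in\ker\ad_y\}.
\]
In particular, $\kappa_\pi$ is finite if and only if a maximal torus fixes a non-zero vector of $E_\pi$. On $F_y$ the form is given by the operator
\[
Q(y)=-\frac12\sum_{\omega_j>0}S(\omega_j)\pi(Z_j)^2,
\]
which commutes with $\pi(\ker\ad_y)$ and so preserves $F_y$. Let $P_y$ be the orthogonal projection on $F_y$, and put
\[
\Theta(y)=e^{-Q(y)}P_y,\qquad\lambda(y)=\min_{|v|=1}q(y,v)=-\log\|\Theta(y)\| .
\]
By homogeneity, $\lambda(y)\ge\kappa_\pi|y|^{-\theta}$.

From now on we use Section \ref{transfer} with the parameters
\[
r=t^{\frac{H\theta}{2(2+\theta)}},\quad\eps=r^{-2},\quad L=r^{8/\theta},\quad N=t^\gamma,\quad n=\lfloor N\rfloor,\quad\ell=L/n .
\]
They satisfy
\begin{equation}\label{scales}
\eps L^H=t^H,\qquad\eps^2L=N,\qquad\eps^4L^\theta=1,\qquad 1\le\eps^2\ell\to1 .
\end{equation}
By the first relation and the self-similarity of $B$, the variable $X_t$ has the law of $X_{0,L}(\eps B)$. All limits are taken as $t\to\infty$, so that now $r\to\infty$.

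\subsection{Local relaxation}

We first compute the transfer operator of a block on which the field varies slowly. The value $y$ below may be a singular element of $\g$.

\begin{proposition}\label{local}
Let $t\to\infty$ along a sequence. For each $t$, let $I_k$ be a block and $\eta$ a deterministic field such that
\begin{equation}\label{slow}
|\eta'|\le r^{-3},\qquad|\eta''|\le r^{-4}/\log r
\end{equation}
on $I_k$. If $\sup_{I_k}|\eta-y|\to0$ for some $y\in\g$, then $\|T_k-\Theta(y)\|\to0$. Moreover, $\Theta$ is continuous on $\g$.
\end{proposition}

\begin{proof}
We translate the block to $[0,\ell]$.

\emph{Step 1: a closed equation.} For $z\in\g$, let
\[
\mathcal L_r(z)=\sum_i\int_0^\infty c_r(u)\,\pi(e^{-u\,\ad_z}V_i)\pi(V_i)\,du .
\]
This operator has norm at most $Cr^\theta$ and does not depend on the orthonormal basis. Consequently $\mathcal L_r(z)^*=\mathcal L_r(-z)$ and $\mathcal L_r(\Ad_gz)=\pi(g)\mathcal L_r(z)\pi(g)^{-1}$. The symmetric part of $\int_0^\infty c_r(u)e^{-u\,\ad_z}du$ is $\frac12S_r(|\ad_z|)$. If $K$ denotes its skew-symmetric part, then
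\begin{equation}\label{generator}
\mathcal L_r(z)=\frac12\sum_i\pi\big(S_r(|\ad_z|)V_i\big)\pi(V_i)+\pi(\zeta),\qquad\zeta=\frac12\sum_i[KV_i,V_i].
\end{equation}
Since $K$ commutes with the isometries $e^{u\,\ad_z}$, these fix $\zeta$, and so $[z,\zeta]=0$. We also see that $\langle\mathcal L_r(z)v,v\rangle=-q_r(z,v)\le0$.

In \eqref{master} we replace $X_{u,s}$ by $e^{(s-u)\eta_s}$ inside $\Ad$. For $0\le s-u\le r$, the mean distance between them is at most $C(\eps r^H+r^{-1})$, by \eqref{lipschitz}, \eqref{perturbation} and \eqref{slow}. We also extend the integral to all $u\le s$, which matters only for $s\le r$. We get
\[
U_s'=U_sA_s+R_s,\qquad A_s=\pi(\eta_s)+\eps^2\mathcal L_r(\eta_s),
\]
with
\[
\int_0^\ell\|R_s\|ds\le C\eps^2r^\theta\big(r+\ell(\eps r^H+r^{-1})\big)\le Cr^{\theta-1}\to0 .
\]
Let $\Phi$ solve $\Phi_s'=\Phi_sA_s$, $\Phi_0=\mathrm{Id}$. The propagators of this equation are contractions, so $U_\ell-\Phi_\ell\to0$. By \eqref{boundary}, it is enough to prove that $\Phi_\ell\to\Theta(y)$.

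\emph{Step 2: the action on $F_y$.} Let $\mathfrak l=\ker\ad_y$ and $\mathfrak m=\mathfrak l^\perp$. The map $(Z,z)\mapsto\Ad_{\exp Z}z$ from $\mathfrak m\times\mathfrak l$ to $\g$ is a local diffeomorphism at $(0,y)$. So we can write $\eta_s=\Ad_{k_s}z_s$ with $z_s\in\mathfrak l$, where $k_s\to1_\G$ and $z_s\to y$ uniformly. The first derivatives of $k_s$ and $z_s$ are $O(r^{-3})$, and their second derivatives are $o(r^{-4})=o(\eps^2)$. The map $\ad_{z_s}$ preserves $\mathfrak l$ and $\mathfrak m$, and has a uniformly bounded inverse on $\mathfrak m$.

Let $v\in F_y$ satisfy $Q(y)v=\mu v$. Use \eqref{generator} at $z=z_s$, in a basis adapted to $\mathfrak l\oplus\mathfrak m$. We have $\zeta\in\ker\ad_{z_s}\subset\mathfrak l$ and $\pi(\mathfrak l)v=0$. Only the basis vectors of $\mathfrak m$ contribute, and therefore
\[
\mathcal L_r(z_s)v\to-\mu v\quad\text{uniformly in }s .
\]
Define $\xi_s\in\mathfrak m$ by the condition $[z_s,\xi_s]+k_s^{-1}k_s'\in\mathfrak l$. Then $\xi_s=O(r^{-3})$ and $\xi_s'=o(\eps^2)$. Set
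\[
v_s=e^{\mu\eps^2s}\pi(k_s)\big(v+\pi(\xi_s)v\big).
\]
We have $\pi(z_s)v=0$ and $\pi(z_s)\pi(\xi_s)v=-\pi(k_s^{-1}k'_s)v$. Hence
\begin{align*}
e^{-\mu\eps^2s}\pi(k_s)^{-1}(v_s'+A_sv_s)
={}&\eps^2\big(\mathcal L_r(z_s)+\mu\big)\big(v+\pi(\xi_s)v\big)\\
&+\pi(k_s^{-1}k_s')\pi(\xi_s)v+\pi(\xi_s')v ,
\end{align*}
and each term on the right is $o(\eps^2)$. Thus $(\Phi_sv_s)'=o(\eps^2)$, which gives
\begin{equation}\label{onF}
\Phi_sv=e^{-\mu\eps^2s}v+o(1)\quad\text{uniformly on }[0,\ell].
\end{equation}
In particular $\Phi_\ell P_y\to\Theta(y)$.

\emph{Step 3: the orthogonal complement.} Let $w\perp F_y$ be a unit vector and $w_s=\Phi_s^*w$. By \eqref{onF}, $P_yw_s\to0$ uniformly. We have $\frac{d}{ds}|w_s|^2=-2\eps^2q_r(\eta_s,w_s)$ and $\eps^2\ell\ge1$. So there is a time $s=s(t)$ with $q_r(\eta_s,w_s)\le1$. By \eqref{lsc}, every limit point of $w_{s(t)}$ lies in $F_y$, and is therefore zero. As $|w_s|$ is non-increasing, $w_\ell\to0$. This shows that $(\mathrm{Id}-P_y)\Phi_\ell\to0$.

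Now $\Phi_\ell^*$ is the operator associated in the same way with the field $s\mapsto-\eta_{\ell-s}$, and $P_{-y}=P_y$. Hence $\Phi_\ell(\mathrm{Id}-P_y)\to0$ as well, and $\Phi_\ell\to\Theta(y)$.

Finally, let $y_i\to y$. By what precedes, we can choose $t_i\to\infty$ such that the transfer operator of the constant field $y_i$ is within $1/i$ of $\Theta(y_i)$. Its distance to $\Theta(y)$ also tends to zero. So $\Theta$ is continuous.
\end{proof}

\subsection{Global relaxation}

The shape of the dominant field is given by the following lemma.

\begin{lemma}\label{profile}
There is a unique continuous function $\phi>0$ on $[0,1]$ such that
\[
\phi(s)=\theta\int_0^1c(s-u)\,\phi(u)^{-1-\theta}du .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal Kf(s)=\int_0^1c(s-u)f(u)du$ is compact on $C[0,1]$. For $f\ge0$ we have $\mathcal Kf\ge H\theta\int f$ and $\int\mathcal Kf\le2\int f$. Let $b=H\theta^2/4$. Schauder's theorem gives $\phi$ such that $\phi=\mathcal Kf$ with $f=\theta(\phi\vee b)^{-1-\theta}$. If $\int f\le\frac14$, then $\phi\le1$ on a set of measure at least $\frac12$, and so $\int f\ge\theta/2$. In all cases $\int f\ge\theta/4$. Hence $\phi\ge b$, and $\phi$ is a solution.

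For two solutions, $\int(f_1-f_2)(\phi_1-\phi_2)\ge0$ because $c$ is positive definite. The integrand is negative wherever $\phi_1\ne\phi_2$, so $\phi_1=\phi_2$.
\end{proof}

We set
\[
\Lambda_H=\Big(H+\frac12\Big)\int_0^1\phi(s)^{1-2H}ds .
\]

To control cancellations, we compare the conditional mean \eqref{product} with a positive function of the field which is stable under local changes. For an interval of integers $J=\{i,\dots,j\}$, write $T_J=T_i\cdots T_j$. Given $A\ge0$, define
\[
M(\eta)=\max_{\Sigma\subset\{1,\dots,n\}}\ e^{-A|\Sigma|}\prod_J\|T_J\|,
\]
where $J$ runs over the maximal intervals of the complement of $\Sigma$. Then $M>0$ and
\begin{equation}\label{majorant}
\|T_1\cdots T_n\|\le M(\eta)\le\prod_k\max(\|T_k\|,e^{-A}).
\end{equation}
If two fields $\eta,\tilde\eta$ agree outside $p$ blocks, then
\begin{equation}\label{stable}
M(\eta)\le e^{Ap}M(\tilde\eta).
\end{equation}
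To see this, add these $p$ blocks to a set $\Sigma$ which is optimal for $\eta$, and use the fact that the $T_k$ are contractions.

Let $\widetilde\Prob$ be the probability with density $M(\eta)/\E M(\eta)$ with respect to $\Prob$. Given $C_0$, let $\mathcal R$ be the set of fields which satisfy \eqref{slow} on $[0,L]$ and
\begin{equation}\label{modulus}
|\eta_s-\eta_u|\le C_0\big(|s-u|/L\big)^{\theta/2}+r^{-1},\qquad s,u\in[0,L].
\end{equation}

\begin{lemma}\label{regular}
For every $A$, if $C_0$ is large enough, then $\widetilde\Prob(\mathcal R)\to1$. Moreover, with $\Prob$-probability tending to one,
\begin{equation}\label{typical}
\sup_{[0,L]}|\eta^{(p)}|\le r^{H-3-p}\log r,\qquad p=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j=2^jr$. Cut $\{a>r\}$ into the boxes $(r_j,2r_j]\times[ir_j,(i+1)r_j)$, with $j\ge0$ and $i\in\mathbb Z$. By scaling,
\[
\eta=\sum_{j\ge0}\eta_j,\qquad\eta_j(s)=\eps r_j^{H-1}\sum_i\chi_{j,i}(s/r_j-i),
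\]
where the $\chi_{j,i}$ are independent copies of a smooth Gaussian process $\chi$ supported in $[-1,2]$. By Fernique's theorem, $\Prob(\|\chi\|_{C^2}^2>x)\le C_1e^{-x/C_1}$ for some $C_1$.

Replacing one $\chi_{j,i}$ by an independent copy changes the field on at most $3\eps^2r_j+2$ blocks. So \eqref{stable} gives
\[
\widetilde\Prob(\|\chi_{j,i}\|^2_{C^2}>x)\le C_1e^{A(3\eps^2r_j+2)-x/C_1}.
\]
Take $x=3C_1(A\eps^2r_j+j+\log L)$. The right side is then at most $CL^{-3}e^{-3j}$. At each level $j$, at most $L+4$ boxes affect $[0,L]$. Hence, with $\widetilde\Prob$-probability tending to one, none of these thresholds is exceeded. Since $\eps^2=L^{-\theta/2}$, we then have on $[0,L]$, for all $j$ and for $p=0,1,2$,
\begin{equation}\label{levels}
r_j^p|\eta_j^{(p)}|\le C\Big(\sqrt A\,(r_j/L)^{\theta/2}+\eps r_j^{H-1}\sqrt{j+\log L}\Big).
\end{equation}
Summing over $j$ gives $|\eta^{(p)}|\le Cr^{H-3-p}\sqrt{\log r}$ for $p=1,2$, which implies \eqref{slow}. Next, $|\eta_j(s)-\eta_j(u)|$ is at most $\min(2,|s-u|/r_j)$ times the right side of \eqref{levels}. Summing over $j$ gives \eqref{modulus}.

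For $A=0$ we have $M=1$ and $\widetilde\Prob=\Prob$. In this case \eqref{levels} can also be summed for $p=0$, which gives \eqref{typical}.
\end{proof}

The next lemma uses the classical method of invariant cones. It shows that $M$ is comparable to the trace, sign included, when the $T_k$ have nearly the same dominant direction.

\begin{lemma}\label{cone}
Let $0<g\le1$ and $A\ge\log(15/g)$. There are $\tau_0>0$ and $n_0$, depending only on $g$ and $\dim E_\pi$, with the following property. Let $n\ge n_0$, let $e\in E_\pi$ be a unit vector, and let $\Theta_1,\dots,\Theta_n$ be symmetric contractions of $\mathcal E$ such that
\[
\Theta_ke=\alpha_ke,\qquad\|\Theta_k|_{e^\perp}\|\le\alpha_k-g,\qquad\|T_k-\Theta_k\|\le\tau\le\tau_0 .
\]
Then
\[
8\,\E^\eta\tr\pi(X_{0,L}(\eps B))\ge M(\eta)\ge\prod_k(\alpha_k-2\tau).
\]
\end{lemma}

\begin{proof}
Write $x=x_0e+x^\perp$ and $\mathcal C_\rho=\{x:|x^\perp|\le\rho x_0\}$. Let $x\in\mathcal C_\rho$ with $0<\rho\le\frac12$, and let $y$ be $T_kx$ or $T_k^*x$. Then
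\[
y_0\ge(\alpha_k-2\tau)x_0,\qquad|y^\perp|\le\big((\alpha_k-g)\rho+2\tau\big)x_0 .
\]
If $\tau\le g/4$, then $\alpha_k-2\tau\ge g/2$, and $y\in\mathcal C_{\rho'}$ with $\rho'=(1-g/2)\rho+4\tau/g$. Put $d_\pi=\dim E_\pi$. For $\tau_0$ small and $n_0$ large, all the $T_k$ and $T_k^*$ thus preserve $\mathcal C_{1/2}$, and $T_1\cdots T_n$ maps it into $\mathcal C_{1/(6d_\pi)}$.

Let $z(J)=\langle T_Je,e\rangle$ and $z=z(\{1,\dots,n\})$. We have $z(J)\ge\prod_{k\in J}(\alpha_k-2\tau)$. Since $M\ge z$, the second inequality follows. If the interval $J'$ immediately follows $J$, then
\[
z(J\cup J')=\langle T_{J'}e,T_J^*e\rangle\ge\tfrac34z(J)z(J').
\]
For a unit vector $x$, the vectors $y^\pm=T_J(e\pm x/3)$ lie in $\mathcal C_{1/2}$. They satisfy $y_0^++y_0^-=2z(J)$ and $T_Jx=\frac32(y^+-y^-)$. It follows that $\|T_J\|\le4z(J)$. For $J=\{1,\dots,n\}$ it also follows that $|(T_Jx)^\perp|\le z/(2d_\pi)$. Using \eqref{product} in an orthonormal basis of $E_\pi$ which contains $e$, we find that the trace is at least $z/2$.

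A set $\Sigma$ with $p$ elements cuts $\{1,\dots,n\}$ into $p$ singletons and at most $p+1$ intervals $J$. Hence
\[
z\ge(3/4)^{2p}(g/2)^p4^{-p-1}\prod_J\|T_J\|\ge\tfrac14e^{-Ap}\prod_J\|T_J\| .
\]
So $z\ge M/4$, which proves the first inequality.
\end{proof}

\begin{definition}
An orthogonal representation $\pi$ is non-degenerate if $\kappa_\pi<\infty$ and if, for every unit vector $Y\in\g$ with $\lambda(Y)=\kappa_\pi$, the smallest eigenvalue of $Q(Y)$ on $F_Y$ is simple.
\end{definition}

\begin{theorem}\label{sharp}
For every representation $\pi$,
\[
\limsup_{t\to\infty}t^{-\gamma}\log\|\E\,\pi(X_t)\|\le-\Lambda_H\,\kappa_\pi^{2/(2H+1)} .
\]
If $\pi$ is non-degenerate, then $\E\tr\pi(X_t)>0$ for all large $t$, and
\[
\lim_{t\to\infty}t^{-\gamma}\log\E\tr\pi(X_t)=-\Lambda_H\,\kappa_\pi^{2/(2H+1)} .
\]
\end{theorem}

\begin{proof}
Note that $\kappa_\pi>0$, since the infimum in \eqref{q} is attained. Let $\kappa=\kappa_\pi$ if this number is finite. Otherwise let $\kappa>0$ be arbitrary. Put
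\[
\varphi=\kappa^{1/(2+\theta)}\phi,\qquad f=\theta\kappa\varphi^{-1-\theta},\qquad\beta=\kappa\int_0^1\varphi^{-\theta}.
\]
Then $\varphi=\mathcal Kf$, $\int f\varphi=\theta\beta$, and
\[
\Lambda:=(1+\theta/2)\beta=\Lambda_H\kappa^{2/(2H+1)} .
\]
We fix $A>(1+\theta)\kappa\max\varphi^{-\theta}$.

In the non-degenerate case we impose one more condition on $A$. The set $\mathcal Y=\{Y:|Y|=1,\ \lambda(Y)=\kappa\}$ is non-empty and compact. For $Y\in\mathcal Y$ and $s\in[0,1]$, the non-negative operator $\Theta(\varphi_sY)=\exp(-\varphi_s^{-\theta}Q(Y))P_Y$ has the simple largest eigenvalue $\exp(-\kappa\varphi_s^{-\theta})$. Its eigenvector does not depend on $s$. By continuity of $\Theta$ and compactness, the gap between this eigenvalue and the rest of the spectrum, $0$ included, is bounded below by some $g>0$. We require $A\ge\log(15/g)$.

We then take $C_0$ large and write $\bar\eta_s=\eta_{Ls}$ for $s\in[0,1]$.

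\emph{Step 1: the upper bound.} The function
\[
w(y)=\min\big(A,\ \lambda(y),\ 2\kappa|y|^{-\theta}\big)
\]
is continuous and vanishes at infinity. For $\eta\in\mathcal R$, the oscillation of $\eta$ on a block tends to zero uniformly. By Proposition \ref{local} and compactness, for every $R$,
\begin{equation}\label{unif}
\sup\big\{\|T_k-\Theta(\eta_s)\|:\ \eta\in\mathcal R,\ k\le n,\ s\in I_k,\ |\eta_s|\le R\big\}\to0 .
\end{equation}
Using $\|T_k\|\le1$ when $|\eta_s|>R$ and letting $R\to\infty$, we get $\max(\|T_k\|,e^{-A})\le e^{-w(\eta_s)+o(1)}$, uniformly in $\eta\in\mathcal R$, $k$ and $s\in I_k$. Define
\[
\Delta(s,y)=w(y)+f_s|y|-(1+\theta)\kappa\varphi_s^{-\theta}.
\]
The strictly convex function $x\mapsto\kappa x^{-\theta}$ lies above its tangent at $\varphi_s$. With the choice of $A$, this shows that $\Delta\ge0$, and that $\Delta(s,y)=0$ only if $|y|=\varphi_s$ and $\lambda(y/|y|)=\kappa$. By \eqref{majorant}, uniformly on $\mathcal R$,
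\begin{equation}\label{action}
\frac1N\log M(\eta)\le-(1+\theta)\beta+\int_0^1f_s|\bar\eta_s|ds-\int_0^1\Delta(s,\bar\eta_s)ds+o(1).
\end{equation}

For a measurable function $u:[0,1]\to\g$ with $|u|\le1$, let
\[
\mathcal V(u)=\int_0^1\!\!\int_0^1c(s-s')f_sf_{s'}\langle u_s,u_{s'}\rangle\,ds\,ds' .
\]
Since $c$ and $f$ are positive, $\mathcal V(u)\le\theta\beta$, with equality only if $u$ is almost everywhere equal to a constant unit vector. The coordinates of $\eta$ have covariance $\eps^2(c-c_r)$, the kernel $c_r$ is positive definite, and $\eps^2L^{\theta-1}=1/N$. So $\int f\langle u,\bar\eta\rangle$ has variance at most $\mathcal V(u)/N$. Let $\Xi_v$ be the supremum of these Gaussian variables over all $u$ with $|u|\le1$ and $\mathcal V(u)\le v$. We have $\E\,\Xi_v\le C\,\E|\eta_0|\to0$, and \eqref{concentration} gives
\begin{equation}\label{laplace}
\E\,e^{N\Xi_v}\le e^{Nv/2+o(N)} .
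\end{equation}
As $\int f|\bar\eta|=\Xi_{\theta\beta}$, we deduce from \eqref{action} that $\E[M1_{\mathcal R}]\le e^{-N\Lambda+o(N)}$. By \eqref{product}, \eqref{majorant} and Lemma \ref{regular}, for large $t$,
\[
\|\E\,\pi(X_t)\|\le\E M\le2\,\E[M1_{\mathcal R}]\le e^{-N\Lambda+o(N)} .
\]
This proves the first assertion. From now on $\pi$ is non-degenerate.

\emph{Step 2: the field selects an axis.} For $\delta>0$, let $\mathcal N_\delta$ be the set of $\eta\in\mathcal R$ such that $\sup|\bar\eta-\varphi Y|\le\delta$ for some $Y\in\mathcal Y$. We claim that there is $\rho\in(0,\theta\beta)$ such that, for large $t$, every $\eta\in\mathcal R\setminus\mathcal N_\delta$ satisfies
\begin{equation}\label{alternative}
\int_0^1\Delta(s,\bar\eta_s)ds\ge\rho\qquad\text{or}\qquad\mathcal V(\bar\eta/|\bar\eta|)\le\theta\beta-\rho ,
\end{equation}
where $0/0=0$.

Otherwise there are times $t\to\infty$ and fields in $\mathcal R\setminus\mathcal N_\delta$ along which $\int\Delta(s,\bar\eta_s)ds\to0$ and $\mathcal V(\bar\eta/|\bar\eta|)\to\theta\beta$. The first condition bounds $\int|\bar\eta|$. By \eqref{modulus}, a subsequence of the $\bar\eta$ converges uniformly to a continuous path $y$. Then $\Delta(s,y_s)=0$ for all $s$, so $y_s\in\varphi_s\mathcal Y$. Also $\mathcal V(y/|y|)=\theta\beta$, so the direction of $y$ is constant. Thus $y=\varphi Y$ with $Y\in\mathcal Y$, which is a contradiction.

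In the second case of \eqref{alternative} we have $\int f|\bar\eta|\le\Xi_{\theta\beta-\rho}$. Applying \eqref{action} and \eqref{laplace} in each of the two cases, we obtain
\begin{equation}\label{far}
\E\big[M1_{\mathcal R\setminus\mathcal N_\delta}\big]\le e^{-N(\Lambda+\rho/2)+o(N)} .
\end{equation}

\emph{Step 3: the probability of $\mathcal N_\delta$.} Fix $Y\in\mathcal Y$. The variable $\Xi=N\int_0^1f_s\langle Y,\bar\eta_s\rangle ds$ is centered Gaussian, with variance $v\le N\theta\beta$. Under $\Prob'=e^{\Xi-v/2}\,\Prob$, the field has the law that $\eta+h$ has under $\Prob$, where
\[
h_s=\eps^4\,Y\int_0^L(c-c_r)(s-u)f(u/L)\,du .
\]
By \eqref{scales}, $h_{Ls}=\varphi_sY+O(\eps^4r^\theta)$ uniformly on $[0,1]$. From $c-c_r=\int_r^\infty a^{\theta-2}(\psi*\psi)(\cdot/a)da$ we get $|h^{(p)}|\le C\eps^4r^{\theta-p}$ for $p=1,2$, and
\[
|h_s-h_u|\le C\eps^4\int_0^\infty a^{\theta-1}\min\Big(1,\frac{|s-u|}{a}\Big)da\le C\Big(\frac{|s-u|}{L}\Big)^\theta .
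\]
With \eqref{typical}, and $C_0$ being large, this shows that $\Prob'(\mathcal N_\delta)\to1$. Since $\Prob'(\Xi\le v)=\frac12$, we have for large $t$
\begin{equation}\label{cost}
\Prob(\mathcal N_\delta)\ge e^{-v/2}\,\Prob'\big(\mathcal N_\delta\cap\{\Xi\le v\}\big)\ge\tfrac14e^{-N\theta\beta/2}.
\end{equation}

\emph{Step 4: absence of cancellation.} Let $0<\tau\le\tau_0$. By \eqref{unif} and the continuity of $\Theta$, there is $\delta>0$ with the following property: for large $t$ and every $\eta\in\mathcal N_\delta$, there is $Y\in\mathcal Y$ such that $\|T_k-\Theta(\varphi_{k/n}Y)\|\le\tau$ for all $k$. Lemma \ref{cone} applies with $\alpha_k=\exp(-\kappa\varphi_{k/n}^{-\theta})$. So, on $\mathcal N_\delta$,
\begin{equation}\label{positive}
8\,\E^\eta\tr\pi(X_{0,L}(\eps B))\ge M(\eta)\ge e^{-N(\beta+C\tau)+o(N)},
\end{equation}
with $C$ independent of $\tau$. As $\tau$ is arbitrary, \eqref{cost} and \eqref{positive} give $\E M\ge e^{-N\Lambda+o(N)}$. By \eqref{far} and Lemma \ref{regular}, it follows that $\widetilde\Prob(\mathcal N_\delta)\to1$ for every $\delta>0$.

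Fix $\delta$ for which \eqref{positive} holds. Outside $\mathcal N_\delta$, the conditional mean of the trace is at least $-M(\eta)\dim E_\pi$, by \eqref{majorant}. Therefore, for large $t$,
\[
\E\tr\pi(X_t)\ge\Big(\tfrac18\widetilde\Prob(\mathcal N_\delta)-\widetilde\Prob(\mathcal N_\delta^c)\dim E_\pi\Big)\E M\ge\tfrac19\,\E M\ge e^{-N\Lambda+o(N)} .
\]
Together with Step 1, this completes the proof.
\end{proof}

\section{The rate of convergence to the Haar measure}

It remains to find a non-degenerate representation. We use the Perron--Frobenius theorem in a Weyl chamber. For $\mathbf{SU}(m)$, this is the argument used in \cite{ABH} for the second eigenvector of certain graph Laplacians.

\begin{proposition}\label{adjoint}
If $\g$ is simple, then the adjoint representation is non-degenerate.
\end{proposition}

\begin{proof}
Let $Y\ne0$, and let $\mathfrak t$ be a maximal commutative subalgebra containing $Y$. We identify the roots with vectors of $\mathfrak t$, and choose simple roots $\alpha_i$ with $\alpha_i(Y)\ge0$. Let $(\varpi_i)$ be the dual basis and $\Pi=\{i:\alpha_i(Y)>0\}$. The space $F_Y$ is the center of the centralizer of $Y$, and it has the basis $(\varpi_i)_{i\in\Pi}$. In particular $\kappa_\Ad<\infty$. For $v\in F_Y$, the root space decomposition gives
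\begin{equation}\label{roots}
q(Y,v)=\sum_{\alpha(Y)>0}S(\alpha(Y))\,\alpha(v)^2,\qquad Q(Y)v=\sum_{\alpha(Y)>0}S(\alpha(Y))\,\alpha(v)\,\alpha .
\end{equation}

Let $i\ne j$ belong to $\Pi$, and let $R_j$ be the set of roots with $\alpha(\varpi_j)>0$. All these roots satisfy $\alpha(Y)>0$. The entry $(i,j)$ of the matrix of $Q(Y)$ in the above basis is
\[
Q_{ij}=\sum_{\alpha\in R_j}S(\alpha(Y))\,\alpha(\varpi_j)\langle\alpha,\alpha_i\rangle .
\]
The reflection $s_i$ in $\alpha_i$ fixes $\varpi_j$, preserves $R_j$ and changes the sign of $\langle\alpha,\alpha_i\rangle$. Hence
\[
Q_{ij}=\sum_{\alpha\in R_j,\ \langle\alpha,\alpha_i\rangle>0}\Big(S(\alpha(Y))-S\big((s_i\alpha)(Y)\big)\Big)\alpha(\varpi_j)\langle\alpha,\alpha_i\rangle .
\]
In this sum $0<(s_i\alpha)(Y)<\alpha(Y)$. Since $S$ is strictly decreasing on $(0,\infty)$, every term is negative.

The sum is not empty. Indeed, add the simple roots along the path from $j$ to $i$ in the Dynkin diagram, leaving out $\alpha_i$. The result is a root of $R_j$ whose scalar product with $\alpha_i$ is negative, and its image under $s_i$ appears in the sum.

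Thus $Q_{ij}<0$ for all $i\ne j$. For large $C$, the matrix of $C\,\mathrm{Id}-Q(Y)$ has positive entries. By the Perron--Frobenius theorem, the smallest eigenvalue of $Q(Y)$ on $F_Y$ is simple.
\end{proof}

We now obtain the main result.

\begin{theorem}\label{main}
Let $\G$ be a non-commutative compact connected Lie group with a bi-invariant metric. Let $\frac12<H<1$ and $\gamma=\frac{2H(3-2H)}{2H+1}$. There are $c_1,c_2>0$ such that, for all large $t$, the density of the fractional Brownian motion on $\G$ satisfies
\[
e^{-c_1t^\gamma}\le\|p_t-1\|_{L^1}\le\|p_t-1\|_{L^\infty}\le e^{-c_2t^\gamma}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{uniform} and \eqref{reduction}. For the lower bound, let $\mathfrak s$ be a simple ideal of $\g$ and $\pi(g)=\Ad_g|_{\mathfrak s}$. The process $\pi(X_t)$ is the fractional Brownian motion on the adjoint group of $\mathfrak s$, driven by the orthogonal projection of $B$ on $\mathfrak s$. The character of $\pi$ has zero Haar mean, so
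\begin{equation}\label{test}
|\E\tr\pi(X_t)|\le\|p_t-1\|_{L^1}\dim\mathfrak s .
\end{equation}
We conclude by Proposition \ref{adjoint} and Theorem \ref{sharp}.
\end{proof}

For the special unitary groups we can identify the slowest representation, and the two constants can be matched.

\begin{theorem}\label{unitary}
Let $\G=\mathbf{SU}(m)$, $m\ge2$, with the scalar product $\langle Z,Z'\rangle=-\tr(ZZ')$. For every $1\le p\le\infty$,
\[
\lim_{t\to\infty}t^{-\gamma}\log\|p_t-1\|_{L^p}
=-\Lambda_H\Big(\Gamma(2H+1)\sin(\pi H)\,m\big(1-\tfrac1m\big)^{H-\frac12}\Big)^{\frac{2}{2H+1}} .
\]
\end{theorem}

\begin{proof}
By \eqref{reduction}, \eqref{test}, Theorem \ref{sharp} and Proposition \ref{adjoint}, it is enough to prove that
\[
\inf_\pi\kappa_\pi=\kappa_\Ad=\sigma_H\,m\,(1-1/m)^{\theta/2}.
\]

We identify $\mathfrak t$ with $\{v\in\R^m:\sum v_i=0\}$. For a unit vector $v$, put $x_{ij}=(v_i-v_j)^2$ and $P=\sum_{i<j}x_{ij}^2$. Then
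\[
\sum_{i<j}x_{ij}=m,\qquad\sum_jx_{ij}=mv_i^2+1,\qquad P=m\sum_iv_i^4+3 .
\]
Two distinct pairs of indices have at most one index in common, so
\[
mP=\sum_i\Big(\sum_jx_{ij}\Big)^2\le P+\Big(\sum_{i<j}x_{ij}\Big)^2 .
\]
Thus $P\le m^2/(m-1)$, which is the classical bound on the sample kurtosis. For unit vectors $Y\in\mathfrak t$ and $v\in F_Y$, formula \eqref{roots} and the inequalities of Jensen and Cauchy--Schwarz give
\[
q(Y,v)\ge\sigma_Hm\Big(\frac1m\sum_{i<j}x_{ij}(Y_i-Y_j)^2\Big)^{-\theta/2}\ge\sigma_Hm\Big(\frac{m}{m-1}\Big)^{-\theta/2}.
\]
Equality holds when $Y=v$ is proportional to $(m-1,-1,\dots,-1)$. This gives the value of $\kappa_\Ad$, which is unchanged by complexification.

Let $\pi$ be another unitary representation with $\kappa_\pi<\infty$. It has the weight zero, so its highest weight is a non-increasing sequence $\mu\in\mathbb Z^m$ with sum zero, different from $0$ and from $(1,0,\dots,0,-1)$. With $s_k=\mu_1+\dots+\mu_k$, the Casimir eigenvalue is
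\[
|\pi|^2=\sum_i\mu_i^2+2\sum_{k=1}^{m-1}s_k .
\]
Here $\sum\mu_i^2\ge4$, all the $s_k$ in the sum are at least $1$, and one of them is at least $2$. Since $\mu$ is non-increasing, $s_k\ge2$ for $2\le k\le m-2$. Hence $|\pi|^2\ge\max(2m+4,4m-4)\ge3m$. For $|Y|=1$ the eigenvalues of $|\ad_Y|$ are at most $\sqrt2$, and therefore
\[
\kappa_\pi\ge\tfrac12\sigma_H2^{-\theta/2}|\pi|^2\ge\frac{3}{2\sqrt2}\,\sigma_Hm>\kappa_\Ad .\qedhere
\]
\end{proof}

\begin{example}
Consider $\mathbf{SO}(3)$ with the basis of elementary rotations used in \cite{BC1}. The eigenvalues of $|\ad_Y|$ are $0,|Y|,|Y|$. For the representation of dimension $2j+1$ and $Y\ne0$, the space $F_Y$ is a line. So this representation is non-degenerate, with $\kappa_\pi=\frac12j(j+1)\sigma_H$. As above, for $1\le p\le\infty$,
\[
\lim_{t\to\infty}t^{-\gamma}\log\|p_t-1\|_{L^p}=-\Lambda_H\big(\Gamma(2H+1)\sin(\pi H)\big)^{\frac2{2H+1}} .
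\]
\end{example}

\begin{example}
The decay of the mean of $X_t$ on $\mathbf{SO}(m)$, $m\ge3$, depends on the parity of $m$. If $m$ is odd, a maximal torus fixes exactly one line of $\R^m$. The defining representation is then non-degenerate, and $t^{-\gamma}\log\E\tr X_t$ has a finite negative limit. If $m$ is even, no non-zero vector is fixed, and $t^{-\gamma}\log\|\E X_t\|\to-\infty$. The latter also holds on $\mathbf{SU}(m)$, although for the Brownian motion on this group no Fourier coefficient decays more slowly than $\E X_t$.
\end{example}

\begin{remark}
The same argument shows that $t^{-\gamma}\log\|p_t-1\|_{L^p}$ converges to $-\Lambda_H(\inf_\pi\kappa_\pi)^{2/(2H+1)}$ whenever the infimum is attained at a non-degenerate representation. We do not know whether this is the case for every non-commutative compact group. Theorem \ref{main} does not depend on it.
\end{remark}

\begin{thebibliography}{99}

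\bibitem{ABH} J. E. Atkins, E. G. Boman, B. Hendrickson, A spectral algorithm for seriation and the consecutive ones problem, \emph{SIAM J. Comput.} 28 (1998).

\bibitem{BC1} F. Baudoin, L. Coutin, Self-similarity and fractional Brownian motions on Lie groups, \emph{Electron. J. Probab.} 13 (2008); arXiv:math/0603199.

\bibitem{BC2} F. Baudoin, L. Coutin, Operators associated with a stochastic differential equation driven by fractional Brownian motions, \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{BFO} F. Baudoin, Q. Feng, C. Ouyang, Density of the signature process of fBm, \emph{Trans. Amer. Math. Soc.} 373 (2020); arXiv:1904.09384.

\bibitem{BH} F. Baudoin, M. Hairer, A version of H\"ormander's theorem for the fractional Brownian motion, \emph{Probab. Theory Related Fields} 139 (2007).

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

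\bibitem{BGM} D. C. Brydges, G. Guadagni, P. K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004).

\bibitem{CL} I. Chevyrev, T. Lyons, Characteristic functions of measures on geometric rough paths, \emph{Ann. Probab.} 44 (2016).

\bibitem{Dav} E. B. Davies, Markovian master equations, \emph{Comm. Math. Phys.} 39 (1974).

\bibitem{DPT} A. Deya, F. Panloup, S. Tindel, Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise, \emph{Ann. Probab.} 47 (2019).

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975).

\bibitem{FP} J. Fontbona, F. Panloup, Rate of convergence to equilibrium of fractional driven stochastic differential equations with some multiplicative noise, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).

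\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GOT} X. Geng, C. Ouyang, S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, \emph{Ann. Probab.} 50 (2022); arXiv:2008.01229.

\bibitem{Hai} M. Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion, \emph{Ann. Probab.} 33 (2005).

\bibitem{Kato} T. Kato, On the adiabatic theorem of quantum mechanics, \emph{J. Phys. Soc. Japan} 5 (1950).

\bibitem{KT} R. Kubo, T. Toyabe, A stochastic model for low field resonance and relaxation, in \emph{Magnetic Resonance and Relaxation}, North-Holland, 1967.

\bibitem{LS} X.-M. Li, J. Sieber, Slow-fast systems with fractional environment and dynamics, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{PR} F. Panloup, A. Richard, Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift, \emph{Electron. J. Probab.} 25 (2020).

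\bibitem{Red} A. G. Redfield, On the theory of relaxation processes, \emph{IBM J. Res. Develop.} 1 (1957).

\end{thebibliography}

\end{document}
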